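# Exactly Budget-Balanced Combinatorial Cost Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to divide the cost of several services among $n$ agents with arbitrary private valuations over bundles. Dobzinski and Ovadia asked whether a truthful mechanism can be both nearly efficient and nearly budget balanced in this setting. Their own mechanism can overcharge by a factor $\Omega(n)$, even for unit-demand agents. We settle the question for randomized mechanisms. For every monotone subadditive cost function, there is a truthful-in-expectation mechanism that is *exactly* budget balanced and approximates the social cost within a factor below $H_n=1+\frac12+\dots+\frac1n$. This is optimal up to an additive $O(\log\log n)$. The proof imposes pairwise reciprocity and then changes coordinates, after which cost-recovering mechanisms are closed under suprema. The maximal one never overcharges. We also give a universally truthful $H_n$-approximation that always covers its cost and overcharges by a factor of at most $H_n$ in expectation.

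**Keywords:** cost sharing, mechanism design, budget balance, reciprocity

## 1 Introduction

The members of a consortium can often obtain datasets, instruments or infrastructure more cheaply together than apart. Only each member knows what a given combination is worth to it. The consortium typically has no sponsor to cover a deficit and no owner to keep a profit, so it needs a rule that elicits these values and collects exactly what it spends.

For a single service with submodular cost, the Shapley mechanism does this with a logarithmic loss in efficiency. With several services, the known general mechanisms fail in one of two ways. Serving agents in turn at marginal cost balances the budget, but can lose a factor $n$ in social cost. The Potential Mechanism of Dobzinski and Ovadia [2017] loses only a logarithmic factor, but can collect $\Omega(n)$ times the cost.

Dobzinski and Ovadia asked whether other mechanisms have good guarantees where theirs does not, for instance when costs and valuations are submodular. They also asked whether the overcharging and the approximation ratio can both be smaller than $H_n$ for submodular costs and supermodular valuations. We show that, with randomization, both answers are yes for all subadditive costs and all valuations. Their model is deterministic, and we show that no deterministic mechanism attains our guarantee.

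Our approach resembles the fair data-exchange mechanism of Hakim, Papadimitriou and Yannakakis [2026]. They require any two agents to give each other equal amounts, pass to coordinates in which this constraint produces a lattice with positive spillovers, and select the top element. We echo that last step for entire mechanisms instead of strategy profiles.

### 1.1 Overview of Results

- **Reciprocity and potential space (Sections 2 and 3).** We consider mechanisms in which any two agents gain equally from each other's presence, and describe each by a potential. The potentials of truthful, cost-recovering mechanisms have a maximal element.

- **Exact budget balance (Section 4).** A deviation lemma shows that any surplus could be used to raise the potential. Hence the maximal mechanism has none.

- **Efficiency (Section 5).** Its social cost is within a factor $\rho_n<H_n$ of optimal. Either budget balance or individual rationality can be made to hold for every outcome of the coins, with the other holding in expectation.

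- **Universal truthfulness (Section 6).** An explicit lottery over deterministic truthful mechanisms has both factors at most $H_n$ in expectation.

- **Limits (Section 7).** The ratio cannot be improved beyond lower-order terms, and the main theorem is false for deterministic mechanisms.

### 1.2 Related Work

The closest work is that of Dobzinski and Ovadia [2017], who introduced the model. Their mechanism always covers the cost. Its ratio is $2H_n$ for subadditive costs and $H_n$ for XOS costs. For submodular costs they bound its overcharging by $H_n$ in three cases: supermodular valuations, symmetric valuations and costs, and two agents. Birmpas, Markakis and Schäfer [2019] obtain exact balance and ratio $H_n$ when valuations and costs are symmetric submodular. For general valuations they improve on the ratio $n$ under conditions on average costs. We know of no earlier mechanism, even a randomized one, with both factors sublinear for all submodular costs and valuations.

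For one service, Moulin and Shenker [2001] study the Shapley mechanism, and Roughgarden and Sundararajan [2009] prove that its ratio is $H_n$. Dobzinski, Mehta, Roughgarden and Sundararajan [2018] prove an $\Omega(\log n)$ lower bound that allows randomization. The reductions of Georgiou and Swamy [2019] and Fu, Lucier, Sivan and Syrgkanis [2013] target cost recovery, mainly in single-parameter settings.

Technically, our reciprocity condition is the balanced-contributions axiom of Myerson [1980], and its potential is that of Hart and Mas-Colell [1989]. We use the random-partition formula of Casajus [2014] and the convex description of truthfulness due to Rochet [1987]. Taking a supremum of subsolutions and ruling out slack by a small perturbation is Perron's method, in the form used by Ishii [1987] for Hamilton–Jacobi equations.

## 2 Model

There is a set $N$ of $n\ge2$ agents. Agent $i$ can receive any subset of a finite set $M_i$ of services, and the sets $M_i$ are disjoint. A shared good is represented by one access permission for each agent. We identify an allocation $S=(S_1,\dots,S_n)$ with the union of its bundles.

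**Costs and values.** The public cost function $C$ is monotone, has $C(\emptyset)=0$, and is *subadditive*: $C(S\cup T)\le C(S)+C(T)$. Agent $i$ has a private monotone valuation $v_i:2^{M_i}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$.

For $Z\subseteq N$, the profile $v_Z$ replaces every valuation outside $Z$ by zero. We write $v_{-i}=v_{N\setminus\{i\}}$.

### 2.1 Outcomes and payoffs

For a lottery $\mu$ over allocations, $v_i(\mu)$ and $C(\mu)$ denote expectations, and $v(\mu)=\sum_i v_i(\mu)$. The *welfare* and *social cost* are

$$
\mathrm{SW}_v(\mu)=v(\mu)-C(\mu),\qquad
\pi_v(\mu)=C(\mu)+\sum_i\bigl(v_i(M_i)-v_i(\mu)\bigr).
$$

Their sum does not depend on $\mu$. Let $\mathrm{OPT}(v)$ be the maximum welfare and $\pi_v^*$ the minimum social cost.

A mechanism maps reports to a random allocation and payments, and utility is value minus payment. It is *truthful in expectation* if honest reporting maximizes each agent's expected utility, whatever the others report. It is *universally truthful* if it is a fixed lottery over deterministic truthful mechanisms. It is a *$\rho$-approximation* if its expected social cost is at most $\rho\pi_v^*$ for every $v$.

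We consider three conditions on payments:

- *no positive transfers*: $p_i\ge0$;
- *individual rationality*: $p_i\le v_i(S_i)$;
- *exact budget balance*: $\sum_i p_i=C(S)$. The weaker condition $\sum_ip_i\ge C(S)$ is *cost recovery*.

Each may hold *ex post* or *in expectation*. Expectations are over the mechanism's coins at a fixed profile. There is no prior.

### 2.2 Reciprocal Mechanisms

Let $U_i(v)$ be agent $i$'s expected utility under honest reports. Our counterpart of fair exchange is

$$
U_i(v)-U_i(v_{-j})=U_j(v)-U_j(v_{-i})\qquad\text{for all }i\ne j.
$$

This holds whenever there is a *potential* $W$ with

$$
U_i(v)=W(v)-W(v_{-i}),
$$

because both sides then equal $W(v)-W(v_{-i})-W(v_{-j})+W(v_{N\setminus\{i,j\}})$. We will design $W$ and recover the allocation and payments from it.

## 3 Potential Space

### 3.1 Definitions

We define potentials on the vector space $\mathcal V$ of *all* tuples of functions $v_i:2^{M_i}\to\mathbb R$. The notation above extends to $\mathcal V$. Agents still report only valuations.

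**Definition 3.1 (Feasible potential).** A function $W:\mathcal V\to\mathbb R$ is *feasible* if $W(0)=0$ and every $v\in\mathcal V$ has a lottery $\mu$, called a *witness at $v$*, such that

$$
W(w)\ge W(v)+w(\mu)-v(\mu)\qquad\text{for all }w\in\mathcal V, \tag{IC}
$$

$$
nW(v)\le \mathrm{SW}_v(\mu)+\sum_{i\in N}W(v_{-i}). \tag{CR}
$$

**Lemma 3.2 (From potentials to mechanisms).** *Let $W$ be feasible, and fix a witness $\mu_v$ at each valuation profile $v$. Allocate according to $\mu_v$ and charge expected payments*

$$
p_i(v)=v_i(\mu_v)-W(v)+W(v_{-i}).
$$

*This mechanism is truthful in expectation and satisfies $0\le p_i(v)\le v_i(\mu_v)$. Its surplus $\sum_i p_i(v)-C(\mu_v)$ equals the slack in* (CR).

*Proof.* Let $v'$ differ from $v$ only in agent $i$'s report. If her true valuation is $v_i$, her utility at $v'$ is

$$
v(\mu_{v'})-v'(\mu_{v'})+W(v')-W(v_{-i}).
$$

By (IC) at $v'$, this is at most her honest utility $W(v)-W(v_{-i})$.

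Applying (IC) at $v$ with $w=v_{-i}$ gives $p_i(v)\ge0$. Applying it at $v_{-i}$ with $w=v$ gives $W(v)-W(v_{-i})\ge v_i(\mu_{v_{-i}})\ge0$, so $p_i(v)\le v_i(\mu_v)$. Summing the payments gives the last claim. ∎

### 3.2 Bounds on Feasible Potentials

We first exhibit a feasible potential. It is a simplified form of the Potential Mechanism. Let $k(S)$ be the number of nonempty bundles in $S$, set $H_0=0$, and define

$$
h(S)=H_{k(S)}\,C(S),\qquad W_0(v)=\max_S\bigl(v(S)-h(S)\bigr).
$$

**Lemma 3.3 (A starting point).** *$W_0$ is feasible, and every maximizing allocation is a witness.*

*Proof.* Clearly $W_0(0)=0$, and a maximizer $S$ satisfies (IC). Let $S_{-i}$ be $S$ with $i$'s bundle emptied. Evaluating $S_{-i}$ at the profile $v_{-i}$ gives

$$
W_0(v)-W_0(v_{-i})\le v_i(S_i)-\bigl(h(S)-h(S_{-i})\bigr).
$$

The difference $h(S)-h(S_{-i})$ is zero if $S_i=\emptyset$. Otherwise it is at least $C(S)/k(S)$, by monotonicity of $C$. Summing over $i$ gives (CR). ∎

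For an upper bound, let $\Pi$ be the partition of $N$ into the cycles of a uniformly random permutation.

**Lemma 3.4 (Cycle formula; Hart and Mas-Colell [1989], Casajus [2014]).** *Let $f:2^N\to\mathbb R$ have $f(\emptyset)=0$, and put $g(Z)=\sum_{i\in Z}\bigl(f(Z)-f(Z\setminus\{i\})\bigr)$. Then*

$$
f(N)=\mathbb E\sum_{Z\in\Pi}g(Z).
$$

*Proof.* A given $z$-subset of an $x$-set is a cycle with probability $q_{x,z}=(z-1)!\,(x-z)!/x!$. We show by induction on $x=|X|$ that

$$
f(X)=\sum_{\emptyset\ne Z\subseteq X}q_{x,|Z|}\,g(Z).
$$

This is trivial for $x=0$. For $x\ge1$,

$$
xf(X)=g(X)+\sum_{i\in X}f(X\setminus\{i\})
=g(X)+\sum_{\emptyset\ne Z\subsetneq X}(x-|Z|)\,q_{x-1,|Z|}\,g(Z).
$$

The claim follows from $q_{x,x}=1/x$ and $(x-z)q_{x-1,z}=xq_{x,z}$ for $z<x$. ∎

**Lemma 3.5 (Welfare bounds the potential).** *Every feasible $W$ satisfies $W(v)\le\mathrm{OPT}(v)$ for all $v\in\mathcal V$.*

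*Proof.* Take $f(Z)=W(v_Z)$ in Lemma 3.4. Removing an agent outside $Z$ leaves $v_Z$ unchanged, so (CR) at $v_Z$ gives $g(Z)\le\mathrm{OPT}(v_Z)$.

Fix a partition and an optimal allocation $S^Z$ for each of its profiles $v_Z$. Let $S$ give each $i\in Z$ the bundle $S^Z_i$. Then $v(S)=\sum_Zv_Z(S^Z)$, while monotonicity and subadditivity give $C(S)\le\sum_ZC(S^Z)$. Thus $\sum_Z\mathrm{OPT}(v_Z)\le\mathrm{OPT}(v)$. Averaging over $\Pi$ finishes the proof. ∎

### 3.3 Closure Under Suprema

**Closure fails for general mechanisms in utility space.** Take one good of cost $1$ and two agents of value $1$. Posting the cost shares $(0,1)$ gives utilities $(1,0)$, and posting $(1,0)$ gives $(0,1)$. Their componentwise maximum would require welfare $2$, and only $1$ is available.

**Positive spillovers in potential space.** Raising $W$ at profiles other than $v$ only relaxes (IC) and (CR) at $v$. This yields the order structure we need.

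**Theorem 3.6 (Closure).** *The pointwise supremum of any nonempty family of feasible potentials is feasible.*

*Proof.* The supremum $\overline W$ is finite by Lemma 3.5, and $\overline W(0)=0$. Fix $v$. Choose members $W_1,W_2,\dots$ with $W_k(v)\to\overline W(v)$, and witnesses $\mu_k$ at $v$. Lotteries form a compact simplex, so we may assume $\mu_k\to\mu$. For every $k$ and $w$,

$$
\overline W(w)\ge W_k(v)+w(\mu_k)-v(\mu_k),
\qquad
nW_k(v)\le\mathrm{SW}_v(\mu_k)+\sum_i\overline W(v_{-i}).
$$

Passing to the limit shows that $\mu$ is a witness for $\overline W$ at $v$. ∎

Consequently there is a **maximal feasible potential** $W^{\max}$, and

$$
W_0\le W^{\max}\le\mathrm{OPT}. \tag{1}
$$

## 4 The Maximal Potential

In this section and the next, witnesses are those of $W^{\max}$. We want to show that (CR) is always tight. The difficulty is that we cannot raise the potential at one profile alone. Condition (IC) forces an increase at other profiles, where there may be no surplus to spend. We construct an increase that recovers its cost wherever it takes effect.

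### 4.1 Deviation Lemma

Fix $v\in\mathcal V$ and a witness $\mu^i$ at each $v_{-i}$. Define the affine functions

$$
B_i(w)=W^{\max}(v_{-i})+w_{-i}(\mu^i)-v_{-i}(\mu^i).
$$

By (IC), $B_i(w)\le W^{\max}(w_{-i})$ for all $w$, with equality at $w=v$.

The *replacement lottery* $\nu$ first draws a uniformly random ordered pair $(i,j)$ of distinct agents. The agents other than $i$ receive their bundles from a draw of $\mu^i$, and agent $i$ receives hers from a draw of $\mu^j$. Each agent $\ell$ is served from $\mu^i$, for each $i\ne\ell$, with probability $\frac1n+\frac1{n(n-1)}=\frac1{n-1}$. Hence

$$
(n-1)\,w(\nu)=\sum_iw_{-i}(\mu^i)\qquad\text{for all }w\in\mathcal V. \tag{2}
$$

We say that an affine function $A$ on $\mathcal V$ has *slope* $\lambda$, for a lottery $\lambda$, if $A(w)-w(\lambda)$ is constant.

**Lemma 4.1 (Moving toward the replacement lottery).** *Let $0<\varepsilon<1/n$ and $\theta=(n-1)\varepsilon/(1-\varepsilon)$. Suppose $A\le W^{\max}$ has slope $\lambda$. Put $\lambda'=(1-\theta)\lambda+\theta\nu$ and*

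$$
A'(w)=(1-n\varepsilon)A(w)+\varepsilon\sum_iB_i(w)+\varepsilon\,\mathrm{SW}_w(\lambda').
$$

*Then $A'$ has slope $\lambda'$, and $A'\le W^{\max}$.*

*Proof.* **Step 1: The slope.** Since $0<\theta<1$, $\lambda'$ is a lottery. By (2) and the identity $(1-\varepsilon)(1-\theta)=1-n\varepsilon$, the linear part of $A'$ is

$$
(1-n\varepsilon)w(\lambda)+(n-1)\varepsilon\,w(\nu)+\varepsilon\,w(\lambda')
=(1-\varepsilon)w(\lambda')+\varepsilon\,w(\lambda')=w(\lambda').
$$

**Step 2: A candidate potential.** The bounds on $A$ and $B_i$ give, for every $w$,

$$
A'(w)\le(1-n\varepsilon)W^{\max}(w)+\varepsilon\sum_iW^{\max}(w_{-i})+\varepsilon\,\mathrm{SW}_w(\lambda'). \tag{3}
$$

In particular $A'(0)\le0$. So $W=\max\{W^{\max},A'\}$ satisfies $W(0)=0$.

**Step 3: The candidate is feasible.** Where $W(w)=W^{\max}(w)$, any witness for $W^{\max}$ is also a witness for $W$, because $W\ge W^{\max}$ everywhere.

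Where $W(w)=A'(w)$, take $\lambda'$. It satisfies (IC), because $A'\le W$ has slope $\lambda'$. Replacing $W^{\max}$ by the larger function $W$ in (3) gives

$$
W(w)\le(1-n\varepsilon)W(w)+\varepsilon\sum_iW(w_{-i})+\varepsilon\,\mathrm{SW}_w(\lambda'),
$$

which rearranges to (CR).

Thus $W$ is feasible, and maximality gives $A'\le W\le W^{\max}$. ∎

### 4.2 Maximality Forces Budget Balance

**Theorem 4.2 (No slack).** *For every $v\in\mathcal V$ and every witness $\mu$ at $v$,*

$$
nW^{\max}(v)=\mathrm{SW}_v(\mu)+\sum_iW^{\max}(v_{-i}).
$$

*Proof.* Apply Lemma 4.1 to $A(w)=W^{\max}(v)+w(\mu)-v(\mu)$, and evaluate the conclusion at $v$:

$$
(1-n\varepsilon)W^{\max}(v)+\varepsilon\sum_iW^{\max}(v_{-i})+\varepsilon\,\mathrm{SW}_v(\lambda')\le W^{\max}(v).
$$

Rearranging and dividing by $\varepsilon$ gives

$$
\mathrm{SW}_v(\lambda')+\sum_iW^{\max}(v_{-i})\le nW^{\max}(v).
$$

As $\varepsilon\to0$, the lottery $\lambda'=(1-\theta)\mu+\theta\nu$ tends to $\mu$. This proves the reverse of (CR). ∎

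## 5 Truthfulness and Efficiency

### 5.1 The Mechanism

The *maximal mechanism* is the mechanism of Lemma 3.2 for $W^{\max}$. When allocation $S$ is drawn, the expected payments can be collected in either of two ways.

- **Rule 1 (proportional to cost).** Agent $i$ pays $p_i(v)\,C(S)/C(\mu_v)$.
- **Rule 2 (proportional to value).** Agent $i$ pays $p_i(v)\,v_i(S_i)/v_i(\mu_v)$, as in Lavi and Swamy [2011].

If a denominator vanishes, then $p_i(v)=0$ by Lemma 3.2 and Theorem 4.2, and the agent pays nothing.

Let $\rho_n=1+x_n$, where $x_n$ is the positive root of

$$
x+\frac{x^2}{4(n-1)H_n}=H_n-1.
$$

In particular, $\rho_n<H_n$.

**Theorem 5.1 (Main theorem).** *For every monotone subadditive cost function and arbitrary valuations, the maximal mechanism is truthful in expectation, makes no positive transfers, and is a $\rho_n$-approximation. Under Rule 1 it is exactly budget balanced ex post and individually rational in expectation. Under Rule 2 it is individually rational ex post and exactly budget balanced in expectation.*

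Both rules preserve expected payments. So everything except the ratio follows from Lemma 3.2 and Theorem 4.2. We prove the ratio in two stages.

### 5.2 An Additive Welfare Guarantee

**Theorem 5.2 (Welfare).** *Every witness $\mu$ at $v$ satisfies*

$$
\mathrm{SW}_v(\mu)\ \ge\ W^{\max}(v)\ \ge\ \max_S\bigl(v(S)-H_nC(S)\bigr).
$$

*Proof.* The second inequality follows from (1). We prove the first.

**Step 1: The witness is a cheapest coupling.** Condition (IC) depends only on the marginal distribution of each agent's bundle. A cheaper lottery with the same marginals as $\mu$ would therefore be a witness with positive slack, contradicting Theorem 4.2. So $\mu$ solves the linear program

$$
\min_{z\ge0}\ \sum_Sz_SC(S)
\quad\text{subject to}\quad
\sum_{S:\,S_i=T}z_S=\Pr_\mu[S_i=T]\quad\text{for all }i\text{ and }T\subseteq M_i.
$$

The constraints already imply $\sum_Sz_S=1$.

**Step 2: Treat the dual solution as a profile.** An optimal dual solution has one real coordinate $y_i(T)$ for each constraint, so it is a point $y\in\mathcal V$. It satisfies $y(S)\le C(S)$ for all $S$, and $y(\mu)=C(\mu)$. By (1) and (IC),

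$$
0\ge\mathrm{OPT}(y)\ge W^{\max}(y)\ge W^{\max}(v)+y(\mu)-v(\mu)=W^{\max}(v)-\mathrm{SW}_v(\mu).\qquad∎
$$

Let $v$ be a valuation profile and $S^*$ an optimal allocation. Since $C(S^*)\le\pi_v^*$, Theorem 5.2 gives

$$
\pi_v(\mu)\le\pi_v^*+(H_n-1)\,C(S^*)\le H_n\pi_v^*. \tag{4}
$$

### 5.3 Going Below $H_n$

*Proof of the ratio in Theorem 5.1.* Fix $v$, a witness $\mu$, and an optimal allocation $S^*$. Write $\pi^*=\pi^*_v$ and $\Delta=\pi_v(\mu)-\pi^*$. We may assume $\Delta>0$, and then $\pi^*>0$ by (4).

**Step 1: The replacement lottery is not too costly.** Conditional on the pair $(i,j)$, monotonicity and subadditivity bound the social cost of $\nu$ by $\pi_{v_{-i}}(\mu^i)+\pi_{v_{-j}}(\mu^j)$. Setting a valuation to zero cannot increase the optimal social cost. Hence (4) gives $\pi_v(\nu)\le2H_n\pi^*$.

**Step 2: Iterate the deviation.** The function $A_0(w)=w(S^*)-H_nC(S^*)$ has slope $\lambda_0=S^*$ and lies below $W^{\max}$. Repeated use of Lemma 4.1 gives functions $A_t\le W^{\max}$ with slopes $\lambda_t$. Each $\lambda_t$ is a mixture of $S^*$ and $\nu$ with weight at most $t\theta$ on $\nu$, so

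$$
\pi_v(\lambda_t)\le\pi^*+2t\theta H_n\pi^*.
$$

Put $D_t=W^{\max}(v)-A_t(v)\ge0$. By the definition of $A_t$ and Theorem 4.2,

$$
D_t=(1-n\varepsilon)D_{t-1}+\varepsilon\bigl(\mathrm{SW}_v(\mu)-\mathrm{SW}_v(\lambda_t)\bigr)
\le D_{t-1}-\varepsilon\bigl(\Delta-2t\theta H_n\pi^*\bigr).
$$

For $s>0$, sum over $1\le t\le\lfloor s/\varepsilon\rfloor$ and let $\varepsilon\to0$. This gives

$$
D_0\ge s\Delta-(n-1)s^2H_n\pi^*.
$$

Choosing $s=\Delta/\bigl(2(n-1)H_n\pi^*\bigr)$ yields $D_0\ge\Delta^2/\bigl(4(n-1)H_n\pi^*\bigr)$.

**Step 3: Compare with the welfare bound.** By Theorem 5.2,

$$
D_0\le\mathrm{SW}_v(\mu)-v(S^*)+H_nC(S^*)\le(H_n-1)\pi^*-\Delta.
$$

So $x=\Delta/\pi^*$ satisfies $x+x^2/\bigl(4(n-1)H_n\bigr)\le H_n-1$, and therefore $x\le x_n$. ∎

## 6 Universally Truthful Cost Sharing

Truthfulness in expectation relies on risk neutrality. We can drop this assumption by accepting, in expectation, the overcharging that Dobzinski and Ovadia obtain in their special cases. The cycle formula itself provides the mechanism.

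**Algorithm 1: Cycle Mechanism**

1. Draw a uniformly random permutation of $N$, with cycle partition $\Pi$.
2. For each $Z\in\Pi$, choose $S^Z$ maximizing $v_Z(S)-h(S)$ among allocations that serve only $Z$. Break ties in a fixed order.
3. Give each $i\in Z$ the bundle $S_i^Z$, and charge her $v_i(S_i^Z)-W_0(v_Z)+W_0(v_{Z\setminus\{i\}})$.

**Theorem 6.1 (Universal truthfulness).** *For every monotone subadditive cost function and arbitrary valuations, Algorithm 1 is universally truthful. Ex post, it is individually rational, makes no positive transfers, and recovers its cost. It is an $H_n$-approximation, and its allocation $S$ and payments satisfy*

$$
\mathbb E\sum_ip_i\le H_n\,\mathbb E\,C(S).
$$

*Proof.* Fix $\Pi$. Since $h$ is monotone, $S^Z$ attains $W_0(v_Z)$. By Lemmas 3.2 and 3.3, each block runs a deterministic mechanism that is truthful, individually rational, and makes no positive transfers. Its members pay at least $C(S^Z)$ in total. By subadditivity, all payments together cover $C(S)$.

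The total utility of block $Z$ is $\sum_{i\in Z}\bigl(W_0(v_Z)-W_0(v_{Z\setminus\{i\}})\bigr)$. Lemma 3.4 therefore gives

$$
\mathbb E\,v(S)-\mathbb E\sum_ip_i=W_0(v). \tag{5}
$$

Every realized $S$ satisfies $W_0(v)\ge v(S)-H_nC(S)$. Taking expectations and using (5) proves the bound on payments. Cost recovery and (5) also give $\mathbb E\,\mathrm{SW}_v(S)\ge W_0(v)$, which implies the ratio $H_n$ as in (4). ∎

## 7 Limits on Improvement

Our ratio is optimal up to lower-order terms, even for one good and unlimited overcharging. The next bound follows the equal-revenue argument of Dobzinski et al. [2018], with parameters chosen to preserve the leading constant.

**Proposition 7.1.** *Consider one excludable good of cost $1$. For large $n$, every mechanism that is truthful, individually rational and cost-recovering in expectation has ratio at least $\ln n-4\ln\ln n-3$.*

Randomization is also necessary for Theorem 5.1.

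**Proposition 7.2.** *Consider two unit-demand agents and $m\ge3$ excludable goods, where the cost is the number of distinct goods provided. Every deterministic truthful mechanism with exact budget balance and no positive transfers has ratio at least $2m/(m+2)$.*

For $m\ge6$ this is at least $H_2>\rho_2$. The proofs are in Appendices A and B.

## 8 Discussion and Open Questions

For randomized mechanisms, the best worst-case ratio in combinatorial cost sharing is $\ln n$ up to an additive $O(\log\log n)$. To that precision, arbitrary valuations, subadditive costs and exact balance are no harder than covering the cost of one public good. Three questions remain.

First, we do not know whether a deterministic mechanism can keep both factors polylogarithmic for all valuations. Proposition 7.2 rules out only a derandomization with the same guarantee.

Second, Theorem 5.1 offers a choice between ex post budget balance and ex post individual rationality. It is open whether both can hold with a logarithmic ratio.

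Finally, the maximal mechanism is defined by a supremum, and we make no claim about its running time. Algorithm 1 needs only $O(n)$ maximizations of value minus $h$, but these can be computationally hard. It would be useful to identify costs and valuations for which either mechanism has an efficient implementation.

## A Proof of Proposition 7.1

Put $\eta=1/\ln n$, $\alpha=1-\eta$ and $\gamma=\eta^4$. Take a geometric sequence $\alpha/n=z_1<\dots<z_L=\gamma$. Draw the values independently from this set, with $\Pr[v_i\ge z_\ell]=\alpha/(nz_\ell)$.

Let $V=\sum_iv_i$. As $L\to\infty$, $\mathbb EV\to\alpha\bigl(1+\ln(n\gamma/\alpha)\bigr)$. For large $n$ we may therefore fix $L$ with $\mathbb EV\ge\alpha\ln(n\gamma)\ge1$.

**Step 1: Only the top value produces revenue.** Fix the other reports. Let $x_\ell$ and $u_\ell$ be agent $i$'s service probability and expected utility at value $z_\ell$. Individual rationality gives $u_1\ge0$, and truthfulness gives $u_{\ell+1}\ge u_\ell+(z_{\ell+1}-z_\ell)x_\ell$. Her expected payment is thus at most

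$$
\gamma x_L\Pr[v_i=\gamma]+\sum_{\ell<L}x_\ell\Bigl(z_\ell\Pr[v_i=z_\ell]-(z_{\ell+1}-z_\ell)\Pr[v_i\ge z_{\ell+1}]\Bigr).
$$

Every term of the sum is zero.

**Step 2: The good is rarely built.** Let $F$ be the event that someone is served, and let $K$ count the agents with value $\gamma$. The variable $\gamma K$ has mean $\alpha$ and variance at most $\gamma$. Cost recovery and Step 1 give

$$
\Pr[F]\le\mathbb E[\gamma K\mathbf 1_F]\le\alpha\Pr[F]+\sqrt\gamma.
$$

Hence $\Pr[F]\le\eta$.

**Step 3: Almost all value is lost.** Since $\operatorname{Var}V\le\gamma\,\mathbb EV\le\gamma(\mathbb EV)^2$, we have $\mathbb E[V\mathbf 1_F]\le(\eta+\eta^2)\,\mathbb EV$. The expected social cost is therefore at least

$$
(1-2\eta)(1-\eta)\ln(n\gamma)\ge\ln n-4\ln\ln n-3.
$$

Serving everyone has social cost $1$ at every profile, so the ratio is at least this large. ∎

## B Proof of Proposition 7.2

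Let $\delta=2/m$, and suppose the ratio is less than $2/(1+\delta)$. Type $[a]$ values good $a$ at $3$. Type $[a,b]$ values $a$ at $3$ and $b$ at $3-\delta$. Both types value all other goods at zero.

Every profile used below has optimal social cost at most $1+\delta$, so the mechanism's social cost is less than $2$. It must therefore provide exactly one good, which both agents value and receive, and the payments must sum to $1$. By truthfulness, an agent who changes her report and keeps the same bundle also keeps the same payment.

Let $r_a\in[0,1]$ be agent 1's payment at $([a],[a])$. There are distinct goods $a,b$ with $|r_a-r_b|\le1/(m-1)<\delta$. Consider the profile $([a,b],[b,a])$. Exchanging the roles of the agents and of the two goods if necessary, assume that it produces $a$.

At $([a,b],[a])$ the good is $a$, so agent 1 pays $r_a$ and agent 2 pays $1-r_a$. Agent 2 therefore also pays $1-r_a$ at $([a,b],[b,a])$.

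At $([a,b],[b])$ the good is $b$, so agent 1 pays $r_b$ and agent 2 pays $1-r_b$. By reporting $[b]$ in place of her true type $[b,a]$, agent 2 gains $\delta+r_b-r_a>0$. This contradicts truthfulness. ∎
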